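\documentclass[12pt]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{a4}
\usepackage{hyperref}

\DeclareMathOperator{\Gr}{Gr}
\newcommand{\Ext}{{\textstyle\bigwedge}^{2}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\title{A bivector proof of the Grassmannian-parameterized polygon and simplex relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy

\maketitle

\begin{abstract}
Dimakis and Korepanov attached to a generic point of $\Gr(n+1,2n+1)$ matrices that solve the direct-sum $(2n+1)$-gon and $2n$-simplex equations. We give a short proof of both statements, using only Cramer's rule and the dimension of an exterior square. The simplex equation is proved as a whole, without decomposing it into sectors, and in all characteristics at once. The same argument yields solutions to simplex equations of every order.
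\end{abstract}

\section{Introduction}

\subsection{Polygon and simplex equations in direct sums}

The pentagon equation and the Yang--Baxter equation,
\[
A^{(1)}_{12} A^{(3)}_{13} A^{(5)}_{23} = A^{(4)}_{23} A^{(2)}_{12},
\qquad
R^{(1)}_{12} R^{(2)}_{13} R^{(3)}_{23} = R^{(3)}_{23} R^{(2)}_{13} R^{(1)}_{12},
\]
belong to two infinite series, the \emph{polygon} and the \emph{simplex} equations; see~\cite{DMH} for their combinatorics and history. In the \emph{direct-sum} version, each factor is a matrix that transforms the entries of a row named by its subscripts and keeps the other entries. Direct-sum simplex equations were studied in~\cite{Hietarinta}, and direct-sum pentagon equations in~\cite{KS}.

Dimakis and Korepanov~\cite{DK} found solutions of arbitrarily high order. From the Pl\"ucker coordinates of a point of $\Gr(n+1,2n+1)$, they built matrices~$A^{(q)}$ satisfying the $(2n+1)$-gon equation and matrices~$R^{(q)}$ satisfying the $2n$-simplex equation. These are Theorems 1 and~2 of~\cite{DK}, and our purpose is to prove them more simply.

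\subsection{Earlier proofs and related work}

For the polygon equation, the proof in~\cite{DK} lets both sides act on a row of $(n-1)$-vectors~$\phi^{i,j}$. Pl\"ucker relations show that the results agree, and an elimination argument shows that the entries of the row are linearly independent.

The simplex equation takes considerably more. It is first split into three sectors by the three-color decomposition of~\cite{KashS,DMH}. Two sectors are polygon equations. The third is restated as saying that a certain matrix is an involution, and this matrix is diagonalized. Its eigenvalue~$+1$ is handled with the~$\phi^{i,j}$, and its eigenvalue~$-1$ with a second family of $(n+3)$-vectors. Each family needs its own independence statement and placement of signs. Characteristic~2 is then reached by reduction from characteristic~0.

Among later works, Wan~\cite{Wan} reproves the polygon statement for a Vandermonde subfamily in characteristic~0, and also solves even polygon equations. Korepanov~\cite{K} treats odd-gon solutions built from a $3\times(2n+1)$ matrix. Mihalache and Mochida~\cite{MM} obtain simplex solutions from solutions of a polygon equation and its dual that satisfy a compatibility condition. We know of no proof of the simplex theorem of~\cite{DK} other than the original one.

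Two ideas below come from these papers. Testing both sides on a row of vectors is the method of~\cite{DK}, and our row for the polygon equation is theirs in a different form (see Section~\ref{s:d}). Comparing the number of inputs with a dimension is the last step in the proof of~\cite[Theorem~1]{K}, where that dimension is first found by an independence argument.

\subsection{What is done in this paper}

We use rows of \emph{bivectors}. As the two sides of an equation act on such a row, every pairwise product of a spanning set of vectors turns up somewhere. The initial entries therefore span the whole space in which they lie, and counting shows that they are independent. The main new point is that a single row of this kind serves the entire simplex equation. It is made from two copies of the given vectors.

In Section~\ref{s:eq}, we state the counting argument and write out the equations. In Section~\ref{s:sol}, we define the matrices and prove the theorems; no result of the cited papers is used. In Section~\ref{s:d}, we relate the proof to that of~\cite{DK} and describe the further solutions it gives.

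\section{$\boldsymbol{(2n+1)}$-gon and simplex equations}\label{s:eq}

\subsection{Rows of vectors}\label{ss:rows}

Throughout, $F$ is an arbitrary field and $n\ge 1$. Matrices have entries in~$F$ and act on rows from the right, so the leftmost factor of a product acts first. For a set~$\mathcal B$ of positions in a row, $T_{\mathcal B}$ acts as~$T$ on the entries at these positions, taken in increasing order, and as the identity on the rest.

The entries of a row $w=(w_1,\dots,w_d)$ may lie in any vector space over~$F$: we put $(wT)_j=\sum_i w_i T_i^j$. An equality $wT=w'$ remains true if one linear map is applied to all entries of $w$ and~$w'$.

\begin{proposition}\label{p:count}
Let $S$ and~$T$ be products of $d\times d$ matrices, and let $w$ be a $d$-row with entries in a space~$W$, where $\dim W\ge d$. Apply the factors of each product to~$w$ one by one. If $wS=wT$, and the initial, intermediate and final entries met in the two computations together span~$W$, then $S=T$.
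\end{proposition}

\begin{proof}
Every entry met is a linear combination of $w_1,\dots,w_d$. So these $d$ vectors span~$W$, and they are independent because $\dim W\ge d$. Each column of $S-T$ gives a linear relation among them, and hence is zero.
\end{proof}

We will record such a computation by giving the \emph{history} of each position: its successive entries, joined by arrows marked with the factors that act there, in their order of action. To verify the histories, it suffices to check that each factor sends the row of tails of its arrows to the row of their heads.

\subsection{$\boldsymbol{(2n+1)}$-gon equation}

Here rows have $n(n+1)/2$ positions~$[k,l]$, where $1\le k\le l\le n$, ordered lexicographically. The equation on $n\times n$ matrices $A^{(1)},\dots,A^{(2n+1)}$ is
\begin{equation}\label{gon}
A^{(1)}_{\mathcal B_1} A^{(3)}_{\mathcal B_3}\cdots A^{(2n+1)}_{\mathcal B_{2n+1}}
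= A^{(2n)}_{\mathcal B_{2n}} \cdots A^{(4)}_{\mathcal B_4} A^{(2)}_{\mathcal B_2},
\end{equation}
where $[k,l]\in\mathcal B_q$ if and only if $q\in\{2k-1,\,2k,\,2l,\,2l+1\}$. (In~\cite{DK}, this position carries the ``initial pair'' $(2k-1,2l)$ and the ``final pair'' $(2k,2l+1)$.) In increasing order,
\begin{equation}\label{Bq}
\begin{aligned}
\mathcal B_{2m-1} &= \{[1,m-1],\dots,[m-1,m-1],\ [m,m],\dots,[m,n]\},\\
\mathcal B_{2m} &= \{[1,m],\dots,[m-1,m],\ [m,m],\dots,[m,n]\}.
\end{aligned}
\end{equation}

\subsection{$\boldsymbol{(N-1)}$-simplex equation}

Let $N\ge2$. Now rows have $N(N-1)/2$ positions~$(i,j)$, where $1\le i<j\le N$, again ordered lexicographically. The equation on $(N-1)\times(N-1)$ matrices $R^{(1)},\dots,R^{(N)}$ is
\begin{equation}\label{simplex}
R^{(1)}_{\mathcal A_1} R^{(2)}_{\mathcal A_2}\cdots R^{(N)}_{\mathcal A_N}
= R^{(N)}_{\mathcal A_N}\cdots R^{(2)}_{\mathcal A_2} R^{(1)}_{\mathcal A_1},
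\end{equation}
where, in increasing order,
\begin{equation}\label{Aq}
\mathcal A_q=\{(1,q),\dots,(q-1,q),\ (q,q+1),\dots,(q,N)\}.
\end{equation}
The $2n$-simplex equation is the case $N=2n+1$.

\section{The solutions and their verification}\label{s:sol}

\subsection{Matrices $\boldsymbol{A^{(q)}}$, $\boldsymbol{B^{(q)}}$ and $\boldsymbol{R^{(q)}}$}

Represent a point of $\Gr(n+1,2n+1)$ by an $(n+1)\times(2n+1)$ matrix of full rank. Its columns $c_1,\dots,c_{2n+1}$ span the space $C=F^{n+1}$, and its Pl\"ucker coordinates are
\[
p_{k_1,\dots,k_{n+1}}=\det(c_{k_1},\dots,c_{k_{n+1}}).
\]
For a given $q\in\{1,\dots,2n+1\}$, let $a_1<\dots<a_{2n}$ be the other elements of this set. Thus $a_k=k$ for $k<q$, and $a_k=k+1$ for $k\ge q$. The $n\times n$ matrices of~\cite{DK} are
\begin{align}
\bigl(A^{(q)}\bigr)_i^j&=(-1)^i\,\frac{p_{a_{2j},\,a_1,a_3,\dots,\hat a_{2i-1},\dots,a_{2n-1},\,q}}{p_{a_1,a_3,\dots,a_{2n-1},\,q}},\label{A}\\
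\bigl(B^{(q)}\bigr)_i^j&=(-1)^i\,\frac{p_{a_{2j-1},\,a_2,a_4,\dots,\hat a_{2i},\dots,a_{2n},\,q}}{p_{a_2,a_4,\dots,a_{2n},\,q}},\label{B}
\end{align}
where $i$ is the row index and a hat marks an omitted term. They are combined into a $2n\times 2n$ matrix~$R^{(q)}$, which sends $(u_1,\dots,u_{2n})$ to the row $(v_1,\dots,v_{2n})$ given by
\begin{equation}\label{R}
\begin{aligned}
(v_2,v_4,\dots,v_{2n})&=(u_1,u_3,\dots,u_{2n-1})\,A^{(q)},\\
(v_1,v_3,\dots,v_{2n-1})&=(u_2,u_4,\dots,u_{2n})\,B^{(q)}.
\end{aligned}
\end{equation}

\begin{assumption}\label{a}
The denominators in \eqref{A} and~\eqref{B} are nonzero for all~$q$.
\end{assumption}

This holds in particular under the hypothesis of~\cite{DK} that no Pl\"ucker coordinate vanishes.

\subsection{Their relations to the columns $\boldsymbol{c_i}$}

Congruences between rows are understood entrywise, modulo the span of the indicated vectors.

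\begin{proposition}\label{p:cramer}
Modulo~$c_q$,
\begin{align}
(c_{a_1},c_{a_3},\dots,c_{a_{2n-1}})\,A^{(q)}&\equiv-(c_{a_2},c_{a_4},\dots,c_{a_{2n}}),\label{cA}\\
(c_{a_2},c_{a_4},\dots,c_{a_{2n}})\,B^{(q)}&\equiv-(c_{a_1},c_{a_3},\dots,c_{a_{2n-1}}).\label{cB}
\end{align}
\end{proposition}

\begin{proof}
Expand $c_{a_{2j}}$ in the basis $c_{a_1},c_{a_3},\dots,c_{a_{2n-1}},c_q$. By Cramer's rule, the coefficient of~$c_{a_{2i-1}}$ is a ratio of two determinants: the denominator of~\eqref{A} with $a_{2j}$ in place of~$a_{2i-1}$, over that denominator itself. Moving $a_{2j}$ to the front gives the sign~$(-1)^{i-1}$, so the coefficient is $-(A^{(q)})_i^j$. This proves~\eqref{cA}. Exchanging the odd and even subscripts of~$a$ proves~\eqref{cB}.
\end{proof}

For~$R^{(q)}$ we need two copies of the columns. Put $N=2n+1$ and $E=C\oplus C$, so that $\dim E=N+1$. Write $c_i'=(c_i,0)$ and $c_i''=(0,c_i)$, and rename these vectors, which span~$E$, as follows:
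\begin{equation}\label{fg}
f_i=c_i',\quad g_i=c_i''\quad\text{for odd }i;\qquad\quad
f_i=c_i'',\quad g_i=c_i'\quad\text{for even }i.
\end{equation}

\begin{proposition}\label{p:R}
Modulo $f_q$ and~$g_q$,
\begin{equation}\label{key}
(f_1,\dots,f_{q-1},\,g_{q+1},\dots,g_N)\,R^{(q)}\equiv-(g_1,\dots,g_{q-1},\,f_{q+1},\dots,f_N).
\end{equation}
\end{proposition}

\begin{proof}
When the index~$q$ is skipped, the change of letter compensates for the jump in parity. Hence the two rows in~\eqref{key} are
\[
(c'_{a_1},c''_{a_2},\dots,c'_{a_{2n-1}},c''_{a_{2n}})
\quad\text{and}\quad
(c''_{a_1},c'_{a_2},\dots,c''_{a_{2n-1}},c'_{a_{2n}}).
\]
Also $\{f_q,g_q\}=\{c_q',c_q''\}$. By~\eqref{R}, the claim is \eqref{cA} in the first copy of~$C$ together with \eqref{cB} in the second.
\end{proof}

\subsection{$\boldsymbol{(2n+1)}$-gon and $\boldsymbol{2n}$-simplex relations}

\begin{theorem}[{\cite[Theorem~1]{DK}}]\label{th:gon}
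The matrices~\eqref{A} satisfy the $(2n+1)$-gon equation~\eqref{gon}.
\end{theorem}

\begin{proof}
Let $W=\Ext C$, of dimension $n(n+1)/2$, and write $c_{i,j}=c_i\wedge c_j$. Taking the exterior product of~\eqref{cA} with~$c_q$, on the right for odd~$q$ and on the left for even~$q$, gives
\begin{equation}\label{wA}
\begin{aligned}
(c_{a_1,q},\dots,c_{a_{2n-1},q})\,A^{(q)}&=(c_{q,a_2},\dots,c_{q,a_{2n}}),&& q\text{ odd},\\
(c_{q,a_1},\dots,c_{q,a_{2n-1}})\,A^{(q)}&=(c_{a_2,q},\dots,c_{a_{2n},q}),&& q\text{ even}.
\end{aligned}
\end{equation}
Start with $c_{2l,2k-1}$ at position~$[k,l]$. We claim that its histories in the two sides of~\eqref{gon} are
\begin{align*}
\text{l.h.s.:}\quad & c_{2l,2k-1}\xrightarrow{A^{(2k-1)}}c_{2k-1,2l+1}\xrightarrow{A^{(2l+1)}}c_{2l+1,2k},\\
\text{r.h.s., }k<l\text{:}\quad & c_{2l,2k-1}\xrightarrow{A^{(2l)}}c_{2k,2l}\xrightarrow{A^{(2k)}}c_{2l+1,2k},\\
\text{r.h.s., }k=l\text{:}\quad & c_{2k,2k-1}\xrightarrow{A^{(2k)}}c_{2k+1,2k}.
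\end{align*}
Indeed, by~\eqref{Bq}, the arrow of~$A^{(q)}$ at the $i$-th position of~$\mathcal B_q$ is
\[
\begin{array}{l|ccc}
 & i<m & i=m & i>m\\ \hline
q=2m-1 & c_{2i-1,q}\to c_{q,2i} & c_{2i,q}\to c_{q,2i+1} & c_{2i,q}\to c_{q,2i+1}\\
q=2m & c_{q,2i-1}\to c_{2i,q} & c_{q,2i-1}\to c_{2i+1,q} & c_{q,2i}\to c_{2i+1,q}
\end{array}
\]
In each case the index other than~$q$ goes from $a_{2i-1}$ to~$a_{2i}$, exactly as in~\eqref{wA}.

So both sides give the same final row. Up to sign, every $c_{i,j}$ with $i<j$ occurs in the histories: as an initial or final entry if $i$ and~$j$ have different parities, and as a middle entry otherwise. These bivectors span~$W$, and Proposition~\ref{p:count} applies.
\end{proof}

Proposition~\ref{p:cramer} also gives $B^{(q)}=(A^{(q)})^{-1}$, since $c_{a_1},c_{a_3},\dots,c_{a_{2n-1}}$ are independent modulo~$c_q$. The~$B^{(q)}$ therefore satisfy the inverse of~\eqref{gon}.

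For the simplex equation, nothing about~$R^{(q)}$ matters except~\eqref{key}.

\begin{theorem}\label{th:general}
Let $N\ge 2$, and let $f_1,\dots,f_N,g_1,\dots,g_N$ be any vectors spanning an $(N+1)$-dimensional space~$E$. If matrices $R^{(1)},\dots,R^{(N)}$ satisfy~\eqref{key} modulo $f_q$ and~$g_q$ for each~$q$, then they satisfy the $(N-1)$-simplex equation~\eqref{simplex}.
\end{theorem}

\begin{proof}
Let $W$ be the quotient of~$\Ext E$ by the span of $f_1\wedge g_1,\dots,f_N\wedge g_N$. Then
\[
\dim W\ge \frac{(N+1)N}{2}-N=\frac{N(N-1)}{2},
\]
which is the number of positions. The maps $x\mapsto x\wedge f_q$ and $x\mapsto g_q\wedge x$ from $E$ to~$W$ both vanish on $f_q$ and~$g_q$. They turn~\eqref{key} into two equalities in~$W$:
\begin{align}
&(f_1\wedge f_q,\dots,f_{q-1}\wedge f_q,\ g_{q+1}\wedge f_q,\dots,g_N\wedge f_q)\,R^{(q)}\notag\\
&\qquad=(f_q\wedge g_1,\dots,f_q\wedge g_{q-1},\ f_q\wedge f_{q+1},\dots,f_q\wedge f_N),\label{wf}\\[1ex]
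&(g_q\wedge f_1,\dots,g_q\wedge f_{q-1},\ g_q\wedge g_{q+1},\dots,g_q\wedge g_N)\,R^{(q)}\notag\\
&\qquad=(g_1\wedge g_q,\dots,g_{q-1}\wedge g_q,\ f_{q+1}\wedge g_q,\dots,f_N\wedge g_q).\label{wg}
\end{align}
Start with $g_j\wedge f_i$ at position~$(i,j)$. Its histories in the two sides of~\eqref{simplex} are
\begin{align*}
\text{l.h.s.:}\quad & g_j\wedge f_i\xrightarrow{\;R^{(i)}\;}f_i\wedge f_j\xrightarrow{\;R^{(j)}\;}f_j\wedge g_i,\\
\text{r.h.s.:}\quad & g_j\wedge f_i\xrightarrow{\;R^{(j)}\;}g_i\wedge g_j\xrightarrow{\;R^{(i)}\;}f_j\wedge g_i.
\end{align*}
Indeed, the arrows of~$R^{(q)}$, read in the order~\eqref{Aq}, form~\eqref{wf} in the l.h.s.\ and \eqref{wg} in the r.h.s.

So both sides give the same final row. Up to sign, the histories contain all pairwise products of the $2N$ given vectors except the $f_q\wedge g_q$, which are zero in~$W$. These products span~$W$, and Proposition~\ref{p:count} applies.
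\end{proof}

\begin{theorem}[{\cite[Theorem~2]{DK}}]\label{th:simplex}
The matrices~$R^{(q)}$ defined by \eqref{A}, \eqref{B} and~\eqref{R} satisfy the $2n$-simplex equation.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:R}, Theorem~\ref{th:general} applies to the vectors~\eqref{fg}.
\end{proof}

\begin{example}
For the pentagon, $n=2$, the two sides act as follows (we write $ij$ for~$c_{i,j}$):
\begin{align*}
&(21,41,43)\xrightarrow{A^{(1)}_{12}}(13,15,43)\xrightarrow{A^{(3)}_{13}}(32,15,35)\xrightarrow{A^{(5)}_{23}}(32,52,54),\\
&(21,41,43)\xrightarrow{A^{(4)}_{23}}(21,24,54)\xrightarrow{A^{(2)}_{12}}(32,52,54).
\end{align*}
All ten pairs occur, so $c_{2,1},c_{4,1},c_{4,3}$ span the three-dimensional space~$\Ext F^3$.
\end{example}

\begin{example}\label{x:YB}
Theorem~\ref{th:general} also covers matrices that are not of the form~\eqref{R}. Take $N=3$, let $f_3,g_1,g_2,g_3$ be a basis of~$E$, and put
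\[
f_1=-(f_3+g_1+g_2+2g_3),\qquad f_2=-(f_3+2g_1+3g_2+g_3).
\]
Then \eqref{key} holds for
\[
R^{(1)}=\begin{pmatrix}2&1\\-1&2\end{pmatrix},\quad
R^{(2)}=\begin{pmatrix}-1&2\\-1&3\end{pmatrix},\quad
R^{(3)}=\begin{pmatrix}3&-2\\-1&1\end{pmatrix}.
\]
Both sides of the Yang--Baxter equation send the row $(x,y,z)$ to $(-2x+y-z,\ -x+8y-3z,\ 2x-6y+3z)$.
\end{example}

\section{Discussion}\label{s:d}

The proofs above use only Assumption~\ref{a}. They thus confirm the remark in~\cite{DK} that no condition on the Pl\"ucker coordinates is needed beyond avoiding division by zero.

The objects of the original proof can be recognized in ours. The multivector~$\phi^{i,j}$ has components $p_{i,j,k_1,\dots,k_{n-1}}$, so it is the image of $c_i\wedge c_j$ under a fixed linear map. The three-color decomposition corresponds to
\[
\Ext(C\oplus C)=\Ext C\ \oplus\ (C\otimes C)\ \oplus\ \Ext C.
\]
For the vectors~\eqref{fg}, the initial entry $g_j\wedge f_i$ lies in the first summand if $i$ is odd and $j$ is even, in the last if $i$ is even and $j$ is odd, and in the middle one otherwise. These are the blue, red and green positions of~\cite{DK}. The relations $f_q\wedge g_q=0$ affect only the middle summand. Working in the whole exterior square is what removes the need to treat that sector separately.

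Finally, Theorem~\ref{th:general} is a construction in its own right. Take any $2N$ vectors in~$F^{N+1}$ such that $f_1,\dots,f_q,g_q,\dots,g_N$ is a basis for every~$q$. Then \eqref{key} determines the matrices~$R^{(q)}$ uniquely, and they solve the $(N-1)$-simplex equation. This gives solutions parameterized by an open subset of $\Gr(N+1,2N)$, for $N$ of either parity. Those of Theorem~\ref{th:simplex} are the special case~\eqref{fg}. It would be interesting to know whether the larger family has nontrivial cohomology in the sense of~\cite{KST}.

\end{document}
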